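\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Matched Subspace Detection Bound for Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the distance from a vector in $\R^n$ to a known subspace, when
only $m$ randomly chosen entries of the vector are available. Balzano, Recht
and Nowak proved that, under incoherence conditions, the squared residual on
these entries is close to $m/n$ times the true squared distance. We give a
short, self-contained proof of their theorem, with better constants. One
vector estimate replaces two of their three lemmas, and an entrywise
comparison of two matrices replaces the noncommutative Bernstein inequality.
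\end{abstract}

\section{Introduction}

A matched subspace detector decides whether a signal $v\in\R^n$ belongs to a
given subspace $S$ by measuring its energy inside or outside $S$
\cite{scharf}. Balzano, Recht and Nowak \cite{brn} showed that such a test
remains reliable when most entries of $v$ are missing. If $S$ has dimension
$r$ and the coherences involved are bounded, on the order of $r\log r$ random
entries are enough.

Their proof has three probabilistic parts. Two applications of McDiarmid's
inequality control the sampled energy and a cross term, and the
noncommutative Bernstein inequality \cite{recht} controls a Gram matrix.
Krishnamurthy and Singh \cite{ks13,ks14} kept this scheme and improved the
dependence on the coherence of the signal by using variance-sensitive
inequalities. The matrix tail bounds behind these proofs are derived from the
Golden--Thompson inequality \cite{aw,oliveira} or from Lieb's concavity
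theorem \cite{tropp}.

This paper proves the theorem of \cite{brn} without any of those tools. We use
two observations. First, the energy and the cross term are the coordinates of
a single sum of vectors from the unit ball, so one estimate controls both.
Second, each sample changes the Gram matrix by a rank-one term, and in a
suitable basis the effect of that change on the matrix exponential can be
bounded entry by entry. Every inequality needed is proved below, apart from
those of Jensen, Markov and Cauchy--Schwarz.

Section~\ref{sec:estimator} defines the statistic. Section~\ref{sec:main}
states the theorem and deduces it from two lemmas, whose proofs are in the
Appendix. Section~\ref{sec:discussion} discusses the argument and its sources,
and Section~\ref{sec:detect} returns to detection.

\section{Residual Energy from Incomplete Data}
\label{sec:estimator}

Let $U$ be an $n\times r$ matrix whose columns are an orthonormal basis of
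$S$, so that $P_S=UU^T$ is the projection onto $S$. Given a list of indices
$\Omega=(\Omega(1),\dots,\Omega(m))$, let $v_\Omega$ and $U_\Omega$ consist of
the corresponding entries of $v$ and rows of $U$, repetitions included. Let
$P_{S_\Omega}$ be the orthogonal projection onto the column space of
$U_\Omega$. The statistic of \cite{brn} is
\[
 t(v_\Omega)=\|v_\Omega-P_{S_\Omega}v_\Omega\|_2^2 .
\]
Put $y=v-P_Sv$. Since $v_\Omega-y_\Omega=U_\Omega U^Tv$ lies in the column
space of $U_\Omega$, we have
\begin{equation}
 t(v_\Omega)=\min_{\theta\in\R^r}\|y_\Omega-U_\Omega\theta\|_2^2 .
 \label{eq:ls}
\end{equation}
In particular $t(v_\Omega)=0$ when $v\in S$. It remains to understand the case
$y\neq0$.

\section{Main Theorem}
\label{sec:main}

The coherences \cite{candesrecht} of $S$ and of $y$ are
\[
 \mu(S)=\frac nr\max_j\|P_Se_j\|_2^2,\qquad
 \mu(y)=\frac{n\|y\|_\infty^2}{\|y\|_2^2}.
\]
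Assume that $\Omega(1),\dots,\Omega(m)$ are independent and uniform on
$\{1,\dots,n\}$.

\begin{theorem}
\label{thm:main}
Let $y=v-P_Sv\neq0$, $0<\delta<1$ and $m>2r\mu(S)\log(r/\delta)$. With
probability at least $1-3\delta$, both
\[
 t(v_\Omega)\geq
 \frac{m(1-\alpha)-r\mu(S)\frac{\beta^2}{1-\gamma}}{n}\,\|y\|_2^2
\]
and
\[
 t(v_\Omega)\leq(1+\alpha)\frac mn\,\|y\|_2^2
\]
hold, where $\alpha=\sqrt{\frac{2\mu(y)^2}{m}\log\frac1\delta}$,
$\beta=\sqrt{2\mu(y)\log\frac1\delta}$ and
$\gamma=\sqrt{\frac{2r\mu(S)}{m}\log\frac r\delta}$.
\end{theorem}

This contains Theorem~1 of \cite{brn}. That theorem assumes
$m\geq\frac83r\mu(S)\log(2r/\delta)$ and asserts the same two bounds with
probability $1-4\delta$. It has the same $\alpha$ and $\beta$, but
$\beta^2/(1-\gamma)$ is replaced by
\[
 \frac{(1+\beta)^2}{1-\gamma'},\qquad
 \gamma'=\sqrt{\frac{8r\mu(S)}{3m}\log\frac{2r}{\delta}} .
\]
Its hypothesis gives $\gamma<\gamma'\leq1$, so Theorem~\ref{thm:main} applies
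and its conclusion is stronger. (The lower bound in \cite{brn} is vacuous if
$\gamma'=1$, and the whole assertion is vacuous if $\delta\geq1/4$.)

\begin{proof}
Write $K=r\mu(S)$ and $L=\log(1/\delta)$. Both bounds are homogeneous in $y$,
so we may take $\|y\|_\infty=1$, and then $\|y\|_2^2/n=1/\mu(y)$. Let $u_j^T$
be row $j$ of $U$, and set
\[
 \eta_k=y_{\Omega(k)},\qquad z_k=\sqrt{n/K}\,u_{\Omega(k)} .
\]
Then $|\eta_k|\leq1$, and $\|z_k\|_2\leq1$ because
$\|u_j\|_2=\|P_Se_j\|_2$. Since $U^Ty=0$ and $U^TU=I$,
\[
 \E\,\eta_k^2=\frac1{\mu(y)},\qquad \E\,\eta_kz_k=0,\qquad
 \E\,z_kz_k^T=\frac1K\,I .
\]
Rescaling $\theta$ in \eqref{eq:ls} and expanding the square gives
\begin{equation}
 t(v_\Omega)=\min_{\theta\in\R^r}\left(a-2\theta^Tb+\theta^TG\theta\right),
 \label{eq:quad}
\end{equation}
where $a=\sum_k\eta_k^2$, $b=\sum_k\eta_kz_k$ and $G=\sum_kz_kz_k^T$. The
following two lemmas, proved in the Appendix, control the pair $(a,b)$ and the
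matrix $G$ respectively.

\begin{lemma}
\label{lem:vector}
Let $\xi_1,\dots,\xi_m$ be independent random vectors in $\R^d$ with
$\|\xi_k\|_2\leq1$, and let $L>0$. With probability at least $1-2e^{-L}$,
\[
 \Big\|\sum_{k=1}^m(\xi_k-\E\xi_k)\Big\|_2^2\leq2mL .
\]
\end{lemma}

\begin{lemma}
\label{lem:matrix}
Let $z_1,\dots,z_m$ be independent random vectors in $\R^r$ with
$\|z_k\|_2\leq1$ and $\E z_kz_k^T=pI$, and let $\gamma>0$. With probability at
least $1-re^{-\gamma^2mp/2}$,
\[
 \lambda_{\min}\Big(\sum_{k=1}^mz_kz_k^T\Big)\geq(1-\gamma)mp .
\]
\end{lemma}

Apply Lemma~\ref{lem:vector} to
$\xi_k=(\eta_k^2-1,\;\eta_kz_k)\in\R^{1+r}$. This is allowed because
\begin{equation}
 \|\xi_k\|_2^2\leq(1-\eta_k^2)^2+\eta_k^2\leq1 .
 \label{eq:ball}
\end{equation}
Apply Lemma~\ref{lem:matrix} with $p=1/K$, for which
$re^{-\gamma^2mp/2}=\delta$. With probability at least $1-3\delta$ we obtain
both
\[
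 \Big(a-\frac m{\mu(y)}\Big)^2+\|b\|_2^2\leq2mL
\]
and $\lambda_{\min}(G)\geq g:=(1-\gamma)m/K>0$. The first of these gives
\[
 \Big|a-\frac m{\mu(y)}\Big|\leq\frac{\alpha m}{\mu(y)},\qquad
 \|b\|_2^2\leq\frac{m\beta^2}{\mu(y)} .
\]
Taking $\theta=0$ in \eqref{eq:quad} shows that $t(v_\Omega)\leq a$, and the
upper bound follows. For every $\theta$ we have
$2\theta^Tb\leq g\|\theta\|_2^2+\|b\|_2^2/g$ and
$\theta^TG\theta\geq g\|\theta\|_2^2$. Hence
\[
 t(v_\Omega)\geq a-\frac{\|b\|_2^2}{g}
 \geq\frac1{\mu(y)}\left(m(1-\alpha)-\frac{K\beta^2}{1-\gamma}\right),
\]
which is the lower bound.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The three quantities $a$, $b$ and $G$ are those of \cite{brn}. What lets us
treat the first two together is \eqref{eq:ball}: the vector
$(\eta_k^2,\eta_kz_k)$ lies in the unit ball centered at $(1,0)$. A single
deviation bound for this ball yields exactly the parameters $\alpha$ and
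$\beta$. We do not recover the variance-sensitive refinements of
\cite{ks13,ks14}.

Lemma~\ref{lem:vector} is a vector form of Hoeffding's inequality
\cite{hoeffding}, and the use of the hyperbolic cosine of the norm in its
proof comes from Pinelis \cite{pinelis}. The usual statement bounds
$\|\xi_k-\E\xi_k\|_2$. We need the same constant for a ball that is not
centered at the mean, and a comparison with a biased sign provides it.

The statement of Lemma~\ref{lem:matrix} is a known case of the matrix Chernoff
bound \cite{aw,tropp}, and tracking a trace exponential is the method of
Ahlswede and Winter \cite{aw}. Where that method calls on the
Golden--Thompson inequality, we prove the rank-one estimate \eqref{eq:rankone}
directly, in a basis that makes the off-diagonal entries nonnegative. This
positivity device also has precedents. It appears in Katsnelson's treatment of
the rank-one case of the Bessis--Moussa--Villani conjecture \cite{katsnelson},
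and Carlen and Lieb \cite{carlenlieb} refine the Golden--Thompson inequality
under such a sign condition. We are not aware of an earlier use of it to prove
Lemma~\ref{lem:matrix}.

The factor $\log r$ contributed by Lemma~\ref{lem:matrix} cannot be removed
from the theorem. Take $n=r+1$, $v=y=(1,\dots,1)^T$ and $S=y^\perp$, so that
$\mu(S)=\mu(y)=1$. If index $j$ is never drawn, then $y-ne_j\in S$ agrees with
$y$ on $\Omega$. The residual is therefore zero until every index has been
drawn, which takes about $r\log r$ samples.

\section{Matched Subspace Detection}
\label{sec:detect}

To test $\mathcal H_0:v\in S$ against $\mathcal H_1:v\notin S$ from noiseless
samples, declare $\mathcal H_1$ when $t(v_\Omega)>0$. By \eqref{eq:ls} there
are no false alarms. Under $\mathcal H_1$, with $K$ and $L$ as above, suppose
that
\[
 m>8\max\left\{K\log(r/\delta),\;\mu(y)^2L,\;K\mu(y)L\right\}.
\]
Then $\alpha,\gamma<1/2$, and the numerator of the lower bound in
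Theorem~\ref{thm:main} is at least $m/2-4K\mu(y)L>0$. The probability of
detection is thus at least $1-3\delta$.

\section{Conclusion}

The residual bound of \cite{brn} follows from one estimate for a sum of
vectors and one for a sum of rank-one matrices. Each is obtained by bounding
the effect of a single sample on an exponential moment, and neither requires
more than calculus and the spectral theorem.

\appendices

\section{Useful Inequalities}

We record two elementary facts. The first is Hoeffding's lemma
\cite{hoeffding} for a random sign $\sigma\in\{-1,1\}$ with arbitrary mean:
\begin{equation}
 \E\,e^{\lambda(\sigma-\E\sigma)}\leq e^{\lambda^2/2}
 \qquad(\lambda\in\R).
 \label{eq:sign}
\end{equation}
Indeed, $\psi(\lambda)=\log\E e^{\lambda\sigma}$ satisfies $\psi(0)=0$,
$\psi'(0)=\E\sigma$ and $\psi''=1-(\psi')^2\leq1$.

Second, if the off-diagonal entries of a square matrix $B$ are nonnegative,
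then
\begin{equation}
 A\geq B\ \text{entrywise}\ \Longrightarrow\ e^A\geq e^B\ \text{entrywise}.
 \label{eq:entry}
\end{equation}
To see this, choose $c$ so that all entries of $B+cI$ are nonnegative, and
compare the power series of $e^{A+cI}$ and $e^{B+cI}$ term by term.

\section{Supporting Lemmas and Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
Let $\xi$ be one of the $\xi_k$. We claim that for each fixed $s\in\R^d$ and
$\lambda>0$,
\begin{equation}
 \E\cosh(\lambda\|s+\xi-\E\xi\|_2)\leq e^{\lambda^2/2}\cosh(\lambda\|s\|_2).
 \label{eq:cosh}
\end{equation}
Write $s-\E\xi=\rho w$ with $\rho\geq0$ and $\|w\|_2=1$. Since
$|w^T\xi|\leq1$, we can introduce a random sign $\sigma$ with
$\E[\sigma\mid\xi]=w^T\xi$. Then
\[
 \|\rho w+\xi\|_2^2\leq\rho^2+2\rho\,w^T\xi+1
 =\E\left[(\rho+\sigma)^2\mid\xi\right].
\]
The function $x\mapsto\cosh(\lambda\sqrt x)$ has nonnegative Taylor
coefficients, so it is increasing and convex for $x\geq0$. By Jensen's
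inequality, the left side of \eqref{eq:cosh} is at most
$\E\cosh(\lambda(\rho+\sigma))$. The mean of $\rho+\sigma$ is
$\rho+w^T\E\xi=w^Ts$, so \eqref{eq:sign}, used at $\lambda$ and $-\lambda$,
gives
\[
 \E\cosh(\lambda(\rho+\sigma))\leq e^{\lambda^2/2}\cosh(\lambda w^Ts).
\]
As $|w^Ts|\leq\|s\|_2$, this proves \eqref{eq:cosh}.

Now let $s_k=\sum_{i\leq k}(\xi_i-\E\xi_i)$. Applying \eqref{eq:cosh}
conditionally on $s=s_{k-1}$ for each $k$ gives
$\E\cosh(\lambda\|s_m\|_2)\leq e^{m\lambda^2/2}$. By Markov's inequality, with
$\lambda=\sqrt{2L/m}$,
\[
 \mathbb P\left[\|s_m\|_2>\sqrt{2mL}\right]
 \leq\frac{e^L}{\cosh(2L)}\leq2e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
We claim that for each fixed symmetric $r\times r$ matrix $H$ and each $z$
with $\|z\|_2\leq1$,
\begin{equation}
 \tr e^{H-\gamma zz^T}\leq\tr e^H-(1-e^{-\gamma})\,z^Te^Hz .
 \label{eq:rankone}
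\end{equation}
We may assume $z\neq0$. Take $f_1=z/\|z\|_2$, and let $f_2,\dots,f_r$ be an
orthonormal basis of $z^\perp$ that diagonalizes the quadratic form of $H$ on
$z^\perp$. Replace $f_j$ by $-f_j$ whenever $j\geq2$ and $f_1^THf_j<0$. In the
basis $f_1,\dots,f_r$, all off-diagonal entries of $H$ are nonnegative and
$zz^T=\mathrm{diag}(\|z\|_2^2,0,\dots,0)$. For $\tau\geq0$ we therefore have
$H-\tau zz^T\geq H-\tau I$ entrywise. Comparing the $(1,1)$ entries in
\eqref{eq:entry} gives
\[
 z^Te^{H-\tau zz^T}z\geq e^{-\tau}z^Te^Hz .
\]
The left side equals $-\frac{d}{d\tau}\tr e^{H-\tau zz^T}$, as one sees by
differentiating the power series and using cyclicity of the trace. Integrating
over $0\leq\tau\leq\gamma$ proves \eqref{eq:rankone}.

Since $\E\,z_k^Te^Hz_k=p\tr e^H$ and $1-e^{-\gamma}\geq\gamma-\gamma^2/2$, it
follows that
\[
 \E\tr e^{H-\gamma z_kz_k^T}\leq e^{-p(\gamma-\gamma^2/2)}\tr e^H .
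\]
Apply this conditionally on $H=-\gamma\sum_{i<k}z_iz_i^T$ for each $k$. With
$G=\sum_kz_kz_k^T$, we get
$\E\tr e^{-\gamma G}\leq re^{-mp(\gamma-\gamma^2/2)}$. If
$\lambda_{\min}(G)<(1-\gamma)mp$, then
$\tr e^{-\gamma G}>e^{-mp(\gamma-\gamma^2)}$. By Markov's inequality this has
probability at most $re^{-\gamma^2mp/2}$.
\end{proof}

\end{document}
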